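\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\title{Sun's four conjectures from quartic reciprocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\leg}[2]{\genfrac{(}{)}{}{}{#1}{#2}}
\newcommand{\qs}[2]{\genfrac{[}{]}{}{}{#1}{#2}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\eop}{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{para}[theorem]{}

\begin{document}
\maketitle

\begin{quote}
{\bf\footnotesize Four conjectures of Zhi-Hong Sun give the Lucas numbers
$U_{\frac{p-1}4}(b,-1)$ and $V_{\frac{p-1}4}(b,-1)$ modulo a prime
$p=x^2+dy^2=u^2+v^2$, where $d=b^2+4$ or $b^2/4+1$. Beli proved them by
class field theory and a reduction to 49 numerical cases. We deduce all
four directly from the quartic reciprocity law in $\ZZ[i]$, with no
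numerical verification.}
\end{quote}

\section{Introduction}

The roots of $X^2-bX-1$, for an integer $b\neq0$, are quadratic units of
norm $-1$. Conjectures 9.4, 9.11, 9.14 and 9.17 of Sun [S1] predict their
quartic characters modulo primes $p=x^2+dy^2=u^2+v^2$. Beli [B] proved the
conjectures by applying Artin reciprocity to an extension of degree $8$ of
$\mathbb Q(\sqrt d)$. A long $2$-adic analysis shows that the contribution
of the primes above $2$ depends only on certain congruence classes. This
leaves 49 cases, which are settled by numerical examples.

Sun had obtained partial results with quartic Jacobi symbols, assuming that
$\gcd(u,x+v)=1$ or that $\gcd(v,x+u)$ is a power of $2$. See [S2] and [S3]
for $b\not\equiv2\pmod4$, and [S4] for $b\equiv2\pmod4$, $4\mid y$. The idea
of applying reciprocity to a sum of numbers taken from the two
representations of $p$ is his: he works with $x+u+vi$ and $u+(x+v)i$.

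We use this idea as follows. Modulo $\pi=u+vi$ the unit equals $\sigma/t$,
up to a power of $i$, where $t\in\ZZ$ and $\sigma$ is a Gaussian integer of
norm $p-t^2$. Reciprocity turns the character of $\sigma$ modulo $\pi$ into
that of $\pi$ modulo $\pi+\sigma$, which can be read from the identity
\begin{equation}\label{id}
\pi\,(\bar\pi+\bar\sigma)-\bar\sigma\,(\pi+\sigma)=t^2.
\end{equation}
The same identity controls the common factor of the coordinates of
$\pi+\sigma$, so no coprimality assumption is needed. The only results we
quote are the classical laws listed in 2.1.

The Lucas sequences $U_n=U_n(b,-1)$ and $V_n=V_n(b,-1)$ are the solutions of
$W_{n+1}=bW_n+W_{n-1}$ with $U_0=0$, $U_1=1$ and $V_0=2$, $V_1=b$. The four
conjectures share the following hypotheses. Let $b\in\ZZ$, and put $d=b^2+4$
for odd $b$ and $d=b^2/4+1$ for even $b$. Let $p=4N+1\neq d$ be a prime with
$$p=x^2+dy^2=u^2+v^2,\qquad x,y,u,v\in\ZZ.$$
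Assume that $u$ and the odd parts of $x,y$ are $\equiv1\pmod4$. In
Conjectures 1--3 assume this also for the odd part of $v$. The congruences
for $(U_N,V_N)$ are modulo $p$.

\medskip
{\bf Conjecture 1} Let $b$ be odd. Put $\kappa=1$ if $b\equiv1,3\pmod8$ and
$\kappa=-1$ if $b\equiv5,7\pmod8$. Then
$$(U_N,V_N)\equiv\begin{cases}
\big(0,\ 2(-1)^{\frac{y+v}4}\big)&\text{if }4\mid y,\\
\big(\frac{2yv}{xu},\ 0\big)&\text{if }2\|y,\\
\big(\kappa(-1)^{\frac v4}\frac{2y}x,\ 0\big)&\text{if }2\|x,\\
\big(0,\ -2\kappa(-1)^{\frac x4}\frac vu\big)&\text{if }4\mid x.
\end{cases}$$

{\bf Conjecture 2} Let $b\equiv4\pmod8$. Then
$$(U_N,V_N)\equiv\begin{cases}
\big(0,\ 2(-1)^{\frac{y+v}4}\big)&\text{if }4\mid y,\\
\big(\frac{yv}{xu},\ 0\big)&\text{if }2\|y,\\
\big((-1)^{\frac{b+4}8+\frac v4}\frac yx,\ 0\big)&\text{if }2\|x,\\
\big(0,\ 2(-1)^{\frac{b-4}8+\frac x4}\frac vu\big)&\text{if }4\mid x.
\end{cases}$$

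{\bf Conjecture 3} Let $8\mid b$. Then
$$(U_N,V_N)\equiv\begin{cases}
\big(0,\ 2(-1)^{\frac{xy+v}4+\frac b8y}\big)&\text{if }4\mid xy,\\
\big(-(-1)^{(\frac b8-1)y}\frac{yv}{xu},\ 0\big)&\text{if }4\nmid xy.
\end{cases}$$

{\bf Conjecture 4} Let $b\equiv2\pmod4$. Then
$$(U_N,V_N)\equiv\begin{cases}
\big(0,\ 2(-1)^{\frac{y+v}4}\big)&\text{if }4\mid y,\\
\big((-1)^{\frac{b+v-2}4}\frac yx,\ 0\big)&\text{if }2\|y.
\end{cases}$$

\begin{para}\rm
Put $(a,t)=(b,2y)$ for odd $b$ and $(a,t)=(b/2,y)$ for even $b$, so that
$$p=x^2+(ay)^2+t^2.$$
As $p$ is a prime other than $d$, we have $0<|x|,|t|<p$. Let $\pi=u+vi$. In
the field $\ZZ[i]/(\pi)=\mathbb F_p$ we have $i=v/u$, and the elements
$$\varepsilon=\frac{ay+xi}t,\qquad\varepsilon'=\frac{ay-xi}t$$
have sum $b$ and product $-1$. Let $\theta\in\{\pm1,\pm i\}$ be defined by
$\theta\equiv\varepsilon^N\pmod\pi$.
\end{para}

\begin{para}\rm
In Conjecture 4 we have $d\equiv2\pmod8$, which forces $y$ to be even and
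$p\equiv1\pmod8$. In the other three, exactly one of $x,y$ is even. In
Conjectures 1 and 2, where $d\equiv5\pmod8$, we have $p\equiv5\pmod8$
exactly when $2\|y$ or $4\mid x$. In Conjecture 3, where $d\equiv1\pmod8$,
this happens exactly when $2\|y$ or $2\|x$. Finally, $4\mid v$ if
$p\equiv1\pmod8$, and $v\equiv2\pmod8$ if $p\equiv5\pmod8$.
\end{para}

The conjectures come down to the value of $\theta$. This easy reduction is
also made in [B, Lemma 2.4].

\begin{lemma}
For $\delta=\pm1$, the pair $(U_N,V_N)$ modulo $p$ is given by
$$\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cc}
&\theta=\delta&\theta=\delta i\\ \hline
p\equiv1\pmod8&(0,\ 2\delta)&(\delta\frac tx,\ 0)\\
p\equiv5\pmod8&(-\delta\frac{tv}{xu},\ 0)&(0,\ 2\delta\frac vu)
\end{array}$$
\end{lemma}
\pf In $\mathbb F_p$ we have
$U_N=(\varepsilon^N-\varepsilon'^N)/(\varepsilon-\varepsilon')$ and
$V_N=\varepsilon^N+\varepsilon'^N$. Substitute $\varepsilon^N=\theta$,
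$\varepsilon'^N=(-1)^N\theta^{-1}$, $\varepsilon-\varepsilon'=2xi/t$ and
$i=v/u$. \eop

\section{Proof of the conjectures}

\begin{para}\rm
Let $\qs\alpha\beta$ be the quartic Jacobi symbol, defined for coprime
$\alpha,\beta\in\ZZ[i]$ with $\beta\bar\beta$ odd. It is multiplicative in
both arguments, and for prime $\beta$ it is the power of $i$ congruent to
$\alpha^{(\beta\bar\beta-1)/4}$ modulo $\beta$. It depends only on the ideal
$(\beta)$ and on $\alpha$ modulo $\beta$. For odd $m\in\ZZ$ put
$\leg2m=i^{(m^2-1)/4}=\pm1$.

Let $\beta=m+ni$ with $m$ odd and $n$ even. We call $\beta$ {\it normal} if
$m\equiv1\pmod4$ and {\it primary} if $m+n\equiv1\pmod4$. A rational integer
$\equiv1\pmod4$ is both. We use the quartic reciprocity law and its
supplements in the following form. (See [IR, Chapter 9]. Statements
(Q1)--(Q3) are cases of the formulas recalled in [S4, Lemmas 2.1--2.3].)

\begin{itemize}
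\item[(Q1)] $\qs i\beta=i^{(\beta\bar\beta-1)/4}=\leg2m\,i^{n^2/4}$. In
particular $\qs{-1}\beta=(-1)^{n/2}$.
\item[(Q2)] $\qs2\beta$ equals $i^{n/2}$ for normal $\beta$ and $i^{-n/2}$
for primary $\beta$.
\item[(Q3)] $\qs\alpha\beta=\qs\beta\alpha$ if $\alpha$ is primary and
$\beta$ is normal.
\item[(Q4)] $\qs lm=1$ for coprime $l,m\in\ZZ$ with $m$ odd. Hence
$\qs{\bar\alpha}m=\qs\alpha m^{-1}$.
\end{itemize}
\end{para}

In Lemma 2.2 and Theorem 2.3 we work more generally. We let $p=4N+1$ be any
prime with
$$p=u^2+v^2=r^2+s^2+t^2,\qquad t=2^kt_0,\qquad u\equiv t_0\equiv1\pmod4,$$
and put $\pi=u+vi$, $\sigma=r+si$. Then $\pi$ is normal. Since $0<t^2<p$,
the numbers $\pi,\sigma,t$ have pairwise coprime norms.

\begin{lemma}
Suppose that $\pi+\sigma=e\Lambda$, where $e\in\{1,\pm2,\pm2i\}$ and
$\Lambda=m+ni$ is primary. Then
$$\qs\sigma\pi=\leg2m\qs{\pi\sigma}{t_0}\qs e\pi\qs{\bar e}\Lambda^{-1}
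\qs2\Lambda^{2k+1}.$$
\end{lemma}
\pf Choose $g=\pm\gcd(m,n)\equiv1\pmod4$, and put
$\lambda=\Lambda/g=m_0+n_0i$ and $\mu=e\lambda$. Then $\lambda$ is primary
and prime to $\pi\bar\lambda$. Since $\pi+\sigma=g\mu$, identity (\ref{id})
gives an integer $h\equiv1\pmod4$ with
\begin{equation}\label{gh}
gh=t_0^2,\qquad\pi\bar\mu-\bar\sigma\mu=4^kh.
\end{equation}
Thus $\pi\bar e\bar\lambda\equiv4^kh\pmod\lambda$, and in particular $h$ is
prime to $\lambda$. Also $\sigma\equiv eg\lambda\pmod\pi$. By (Q3) these two
congruences give
\begin{equation}\label{flip}
\qs\sigma\pi=\qs e\pi\qs\pi g\qs\pi\lambda
=\qs e\pi\qs\pi g\qs2\lambda^{2k}\qs\lambda h\qs{\bar e}\lambda^{-1}
\qs{\bar\lambda}\lambda^{-1}.
\end{equation}
Now $\bar\lambda\equiv2m_0\pmod\lambda$, and $(-1)^{n_0/2}m_0$ is normal.
Therefore
$$\qs{\bar\lambda}\lambda=\qs2\lambda(-1)^{n_0/2}\qs{n_0i}{m_0}
=\qs2\lambda^{-1}\leg2{m_0}.$$
By (Q4), $\qs2\lambda=\qs2\Lambda$. Moreover $\qs eh=\qs{\bar e}g$, because
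both are $1$ if $e$ is real, and otherwise they are $\leg2h=\leg2g$. So
$\qs\lambda h\qs{\bar e}\lambda^{-1}=\qs\mu h\qs{\bar e}\Lambda^{-1}$. After
these substitutions in (\ref{flip}), and as $m=gm_0$, it remains to show
that
\begin{equation}\label{odd}
\qs\pi g\qs\mu h=\leg2g\qs{\pi\sigma}{t_0}.
\end{equation}

Since $gh=t_0^2$, we can write $g=cg_1^2$, $h=ch_1^2$, $t_0=\pm cg_1h_1$. We
have $\sigma\equiv-\pi\pmod g$ and, by (\ref{gh}),
$\pi\bar\mu\equiv\bar\sigma\mu\pmod h$. Modulo $c$ both congruences hold, so
$c$ divides $\pi\bar\mu+\bar\pi\mu$, and hence the real part of
$\bar\pi\mu$. By (Q4) these three facts give, in turn,
$$\qs\pi{cg_1}^2=\qs{\pi\sigma}{cg_1},\qquad
\qs\mu{h_1}^2=\qs{\pi\sigma}{h_1},\qquad
\qs\pi c^{-1}\qs\mu c=\qs ic=\leg2g.$$
Their product is (\ref{odd}). \eop

Next we eliminate $e$ and $\Lambda$. For even $z=2z_1$ put
$$\omega(z)=(-1)^{\lfloor z/4\rfloor}=i^{z_1^2-z_1}=i^{z_1-z_1^2},
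\qquad\text{so that}\qquad\omega(-z)=i^{z_1^2+z_1}.$$

\begin{theorem}
If $t$ is even, assume that $\sigma$ is normal. Then
$$\qs{i\sigma}\pi=\qs t\pi\qs\sigma{t_0}\omega(v)\,\rho,\qquad
\rho=\begin{cases}
\omega(-r)\,i^{-s/2}&\text{if }k=0,\\
i^{-s/2}&\text{if }k=1,\\
(-1)^{t/4}\,i^{(k+2)s/2}&\text{if }k\geq2.
\end{cases}$$
\end{theorem}
\pf If $t$ is odd, then $4\mid r^2+s^2$, so $r$ and $s$ are even. Hence we
can always write $v=2v_1$, $s=2s_1$. By (Q1)--(Q3),
$$\qs i\pi=i^N=\leg2u\,i^{v_1^2},\qquad\qs t\pi=i^{kv_1}\qs\pi{t_0}.$$
So we must show that $\Theta:=i^{-kv_1}\qs{i\sigma}\pi\qs{\pi\sigma}{t_0}^{-1}$
equals $\omega(v)\rho$. The congruences we need all come from
\begin{equation}\label{sq}
(u-r)(u+r)=s^2+t^2-v^2.
\end{equation}
We also note that for $e=2\zeta$, with $\zeta^4=1$, Lemma 2.2 reads
\begin{equation}\label{even}
\qs\sigma\pi=\qs{\pi\sigma}{t_0}\,i^{v_1+kn}\leg2m\qs\zeta{\pi\Lambda}.
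\end{equation}

{\it Case $k=0$.} Put $r=2r_1$. Reducing (\ref{sq}) modulo $8$ shows that
$r_1+s_1+v_1$ is even. So $\pi+\sigma$ is primary, and we take $e=1$. As
$m=u+2r_1$, we have $\leg2m=\leg2u\,i^{r_1+r_1^2}=\leg2u\omega(-r)$. Lemma
2.2 gives
$$\Theta=i^N\leg2u\omega(-r)\,i^{-v_1-s_1}=\omega(v)\omega(-r)\,i^{-s_1}.$$

{\it Case $k=1$.} By (\ref{sq}) exactly one of $s_1,v_1$ is odd, so
$s_1^2+v_1^2\equiv1\pmod4$. Dividing (\ref{sq}) by $4$ we get
$\frac{u-r}2\cdot\frac{u+r}2\equiv2s_1^2\equiv s\pmod4$. As $\frac{u+r}2$ is
odd, $\frac{r-u}2\equiv s\pmod4$. Now
$$\pi-\sigma=2i\left(v_1-s_1+\frac{r-u}2\,i\right),$$
and the coordinates of the last factor have sum $\equiv v_1+s_1\pmod4$.
Hence $\pi-\sigma=2\zeta\Lambda$ with $\zeta=i^{v_1+s_1}$, with
$\Lambda=m+ni$ primary, and with $n\equiv s\pmod4$. By (Q1),
$\qs i{\pi\Lambda}=\leg2m\,i^{N+s_1^2}$. This number is $\pm i$, so raising
it to the odd power $v_1+s_1$ multiplies it by $i^{v_1+s_1-1}$. Thus
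$$\leg2m\qs\zeta{\pi\Lambda}=i^{N+s_1^2+v_1+s_1-1}=i^{N+s_1}\omega(v).$$
We apply (\ref{even}) with $-\sigma$ in place of $\sigma$. Since
$\qs{-\sigma}\pi=i^N\qs{i\sigma}\pi$ and $\qs{-1}{t_0}=1$, we get
$\Theta=i^{n+s_1}\omega(v)=\omega(v)\,i^{-s_1}$.

{\it Case $k\geq2$.} By (\ref{sq}), $j=(v_1+s_1)/2$ is an integer, and
$\frac{u-r}8\cdot\frac{u+r}2=j(j-v_1)+(t/4)^2$. So $\frac{u-r}8$ is an
integer with the parity of $j(j+v_1)+t/4$. It follows that
$\frac{\pi+\sigma}2=\big(u-\frac{u-r}2\big)+2ji$ is normal. Hence
$\pi+\sigma=2\zeta\Lambda$ with $\zeta=(-1)^j$, with $\Lambda=m+ni$ primary,
and with $n=\pm2j$. Then
$$\leg2m\qs\zeta{\pi\Lambda}=\leg2u(-1)^{\frac{u-r}8}(-1)^{j(v_1+j)}
=\leg2u(-1)^{t/4}.$$
As $n\equiv v_1+s_1$ and $2v_1\equiv2s_1\pmod4$, formula (\ref{even}) gives
$$\Theta=(-1)^{t/4}\,i^{v_1^2+v_1+ks_1}=\omega(v)(-1)^{t/4}\,i^{(k+2)s_1}.$$
This proves the theorem. \eop

We return to the notation of 1.1, where $t_0$ is the odd part of $y$.

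\begin{corollary}
Under the hypotheses of Conjectures 1--4,
$$\theta=\omega(v)\cdot\begin{cases}
(-1)^{y/4}&\text{if }4\mid y,\\
-1&\text{if }2\|y\text{ and }b\text{ is odd},\\
i^{b/2}&\text{if }2\|y\text{ and }b\text{ is even},\\
i^{b/4}\omega(-x)&\text{if }y\text{ is odd and }b\text{ is even},\\
-\kappa i\,\omega(-x)&\text{if }y\text{ and }b\text{ are odd}.
\end{cases}$$
\end{corollary}
\pf Suppose first that $by$ is even, and take $\sigma=x-ayi$. If $t$ is
even, then so is $y$, and $\sigma$ is normal. We have
$\varepsilon=i\sigma/t$ and $\qs\sigma{t_0}=\qs x{t_0}=1$. So Theorem 2.3
gives $\theta=\omega(v)\rho$, with $r=x$ and $s=-ay$. The values $k=0$ and
$k=1$ give the fourth and third lines. If $2\|y$ and $b$ is odd, or if
$4\|y$ and $b$ is even, then $k=2$ and $\rho=-1$. If $4\|y$ and $b$ is odd,
then $k=3$ and $\rho=i^{5s/2}=-1$. If $8\mid y$, then $\rho=1$.

Now let $b$ and $y$ be odd, so that $x$ is even and $k=1$. Choose
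$\delta=\pm1$ with $\delta\equiv b\pmod4$, and take the normal number
$\sigma=\delta(by+xi)$. Then $\varepsilon=-\delta i\cdot i\sigma/t$,
$\qs\sigma y=\qs iy=\leg2y$ and $\rho=(-\delta i)^{x/2}$. Hence
$$\theta=\omega(v)\leg2y(-\delta i)^{N+\frac x2},\qquad
N+\frac x2=\frac{b^2y^2-1}4+\left(\frac{x^2}4+\frac x2\right)+y^2.$$
The first two summands are even and contribute the factors $\leg2{by}$ and
$\omega(-x)$. The third contributes $-\delta i$. Since
$\delta\leg2b=\kappa$, we obtain the last line. \eop

{\bf End of the proof } By 1.2, $\omega(v)$ is $(-1)^{v/4}$ for
$p\equiv1\pmod8$ and $1$ for $p\equiv5\pmod8$. Also $\omega(-x)$ is
$(-1)^{x/4}$ for $4\mid x$, and it is $-1$ for $2\|x$, as then
$x\equiv2\pmod8$. When $4\mid y$ we have $p\equiv1\pmod8$, and Corollary 2.4
gives $\theta=(-1)^{(y+v)/4}$ for every $b$. In the other cases it gives the
following values of $\theta$, where a star marks $p\equiv5\pmod8$.
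$$\renewcommand{\arraystretch}{1.6}
\begin{array}{c|ccc}
\text{Conjecture}&2\|y&2\|x&4\mid x\\ \hline
1&-1\ (*)&\kappa(-1)^{\frac v4}i&-\kappa(-1)^{\frac x4}i\ (*)\\
2&-1\ (*)&(-1)^{\frac{b+4}8+\frac v4}i&(-1)^{\frac{b-4}8+\frac x4}i\ (*)\\
3&1\ (*)&-(-1)^{\frac b8}\ (*)&(-1)^{\frac b8+\frac{x+v}4}\\
4&(-1)^{\frac{b+v-2}4}i&\text{does not occur}&\text{does not occur}
\end{array}$$
Inserting these values in Lemma 1.3, with $t=2y$ for Conjecture 1 and $t=y$
for the others, yields Conjectures 1--4. \eop

\section{Related results}

Theorem 2.3 does not require $t$ to be $y$ or $2y$, so it also applies when
$d$ is another sum of two squares. As an example we prove a formula that Sun
found under the coprimality assumption quoted in \S1. (See (1.4) in the
preprint version of [S2] and [S3].)

\begin{corollary}
Let $b$ be odd, let $\delta=(-1)^{(b-1)/2}$, and let
$p=4N+1=x^2+(b^2+16)y^2$ be a prime other than $b^2+16$. Then, for either
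square root of $b^2+16$ modulo $p$,
$$\left(\frac{b+\sqrt{b^2+16}}2\right)^N\equiv\delta^N(-1)^y\leg2b^y\pmod p.$$
\end{corollary}
\pf Write $p=u^2+v^2$, $\pi=u+vi$ and $v=2v_1$, with signs chosen so that
$u$ and the odd parts of $x,y$ are $\equiv1\pmod4$. Put $t=4y$. Modulo $\pi$
the two values of $(b+\sqrt{b^2+16})/2$ are $2(by\pm xi)/t$. Their product
is $-4=(1+i)^4$ and the claimed value is $\pm1$, so it suffices to find the
quartic character $\eta$ of $2(by+xi)/t$. Note that
$\qs2\pi\omega(v)=i^{v_1^2}$.

If $y$ is even, Theorem 2.3 with $\sigma=x-byi$ gives
$\eta=i^{v_1^2-(k+2)by/2}$. For $2\|y$ we have $k=3$ and $v_1,N$ odd, so
$\eta=i^{1-b}=\delta^N$. For $4\mid y$ we have $8\mid(k+2)y$ and $v_1,N$
even, so $\eta=1=\delta^N$.

If $y$ is odd, take $\sigma=\delta(by+xi)$. Then $k=2$ and $\rho=-1$, so
$\eta=-i^{v_1^2}\leg2y(-\delta i)^N$. Here $x/2\equiv N\equiv v_1\pmod2$,
whence $i^N=\leg2{by}i^{x^2/4}=\leg2{by}i^{v_1^2}$. Therefore
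$\eta=-\delta^N\leg2b$. \eop

\section*{References}

\hskip 6mm [B] C.N. Beli, {\it Four conjectures by Zhi-Hong Sun},
arXiv:2008.10718 (2020).

[IR] K. Ireland and M. Rosen, {\it A Classical Introduction to Modern Number
Theory}, 2nd ed., Springer, New York, 1990.

[S1] Z.H. Sun, {\it Quartic, octic residues and Lucas sequences}, J. Number
Theory 129 (2009), 499--550.

[S2] Z.H. Sun, {\it Congruences for $q^{[p/8]}\pmod p$}, Acta Arith. 159
(2013), 1--25.

[S3] Z.H. Sun, {\it On the quartic character of quadratic units}, Acta
Arith. 159 (2013), 89--100. A preprint version of [S2] and [S3] is
{\it Quartic, octic residues and binary quadratic forms}, arXiv:1108.3027.

[S4] Z.H. Sun, {\it Congruences for $q^{[p/8]}\pmod p$ II}, arXiv:1401.0493
(2014).

\end{document}
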